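\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb}

\title{\bf A Littlest Seesaw with One Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a seesaw model with two right-handed neutrinos in which the light neutrino sector has one continuous input, its overall mass scale. The Littlest Seesaw benchmark has two inputs, and its recent modular extensions have three. The right-handed neutrinos form a Dirac pair, so the sizes and phases of their couplings cancel from all dimensionless observables. The couplings are aligned along $(1,1,0)$ and $(1,1,i\sqrt2)$, which gives $m_1=0$ and $m_2/m_3=3-2\sqrt2$. For aligned, hierarchical charged leptons we derive $|U_{e1}|^2=19/28$, $|U_{e3}|^2=(18-11\sqrt2)/112$, $|U_{\tau3}|^2=(10+\sqrt2)/26$ and $J=-1/52$. After a small correction fixed by $m_\mu/m_\tau$, the model gives $\theta_{12}=33.6^\circ$, $\theta_{13}=8.49^\circ$, $\theta_{23}=48.0^\circ$ and $\delta=215^\circ$. All six oscillation parameters lie in the $1\sigma$ ranges of a December 2026 global fit including JUNO, from which the solar angle of the original model differs by about $2.6\sigma$. We obtain the alignments from an $S_4$ superpotential which is the most general one allowed by its symmetries. With all flavons non-zero it has just two inequivalent alignments, which differ in the sign of $\delta$.
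\end{abstract}

\section{Introduction}

Neutrino oscillation experiments now determine both mass splittings to about one per cent, and the solar and reactor angles almost as well \cite{JUNO,fit}. The seesaw mechanism \cite{seesaw} accounts for the small size of the masses, but it says nothing about these numbers until its couplings are restricted. It is natural to ask how few continuous parameters a realistic seesaw can have.

An influential answer is King's Littlest Seesaw (LS) \cite{LS}, which builds on \cite{King}. Two right-handed neutrinos with a diagonal mass matrix couple along $(0,1,1)$ and $(1,n,n-2)$. For given $n$ there remain two masses $m_a,m_b$ and a phase $\eta$. In the benchmark model of \cite{LS}, vacuum alignment selects $n=3$ and $\eta=2\pi/3$, so that two inputs are left. For every $n$ the first column of the PMNS matrix is tri-bimaximal (TM1), and hence
\begin{equation}
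\sin^2\theta_{12}=1-\frac{2}{3\cos^2\theta_{13}}\approx0.318 .
\label{TM1}
\end{equation}
JUNO now finds $0.3036\pm0.0064$ \cite{JUNO}, and the global fit \cite{fit} gives $0.3033^{+0.0057}_{-0.0056}$.

The LS has since been developed in several directions. These include an $S_4\times U(1)$ realisation \cite{KL}, further sum rules \cite{sumrules}, radiative corrections \cite{KZZ}, and new alignments from residual CP \cite{tridirect} and modular \cite{modular} symmetries. The latest surveys of modular fixed points \cite{Shang,Hao} go beyond the original alignments and include viable models without TM1 mixing, but these models have three inputs. Mass matrices fixed up to their scale are also known. The $\mu\tau$ symmetric LS \cite{mutau} assumes a special value of $m_a/m_b$ and obeys Eq.~\ref{TM1}. The fully constrained matrices of \cite{KHS} have $\sin^2\theta_{12}>1/3$. Relations of a different kind, linking neutrino observables to charged lepton masses, are proposed in \cite{Barger}.

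Two earlier observations are the starting point of this paper. The first is that a pseudo-Dirac pair of right-handed neutrinos produces a light mass matrix which is the symmetrised product of two vectors, whose overlap fixes the mass ratio \cite{RST,Gavela}. In those works the vectors were reconstructed from data. The second is Alikhanov's empirical relation \cite{Alikhanov},
\begin{equation}
\frac{\sqrt{\Delta m^2_{31}}+\sqrt{\Delta m^2_{21}}}{\sqrt{\Delta m^2_{31}}-\sqrt{\Delta m^2_{21}}}=\sqrt2 ,
\label{root2}
\end{equation}
whose left-hand side he evaluates from the JUNO data as $1.4143^{+0.0036}_{-0.0038}$.

Our results are as follows.
\begin{itemize}
\item We derive Eq.~\ref{root2} from vacuum alignment. It holds whenever the pair couples to a real vector and a null vector lying in one real plane.

\item We give alignments for which the mass ratio, the three angles and both CP phases are fixed, and we calculate them in closed form. With one input, all six oscillation parameters fall in the $1\sigma$ ranges of \cite{fit}. No choice of the four LS inputs $m_a,m_b,\eta,n$ achieves this.

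\item We realise the alignments in a supersymmetric $S_4$ model. No relation among its couplings is imposed, nor is CP symmetry. We find all its alignments with non-zero flavons, and the only physical ambiguity is the sign of $\delta$.
\end{itemize}
We know of no earlier seesaw model with these properties. Like the choice $n=3$, $\eta=2\pi/3$ in \cite{LS}, our discrete choices were made by working back from measured values. The present agreement therefore shows that a viable one-parameter model exists. It is not independent evidence for the model, which must come from more precise data.

Sections~\ref{pair} and \ref{ratio} treat the Dirac pair and the mass ratio. Section~\ref{model} defines the model and section~\ref{bench} compares it with data. The mixing angles and phases are derived in sections~\ref{angles} and \ref{CP}, and their corrections in section~\ref{corr}. Sections~\ref{S4model} and \ref{vac} give the $S_4$ model and its vacuum, and we conclude in section~\ref{concl}. Conventions and group theory are collected in two appendices.

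\section{Seesaw mechanism with a Dirac pair}
\label{pair}

Let $N_a,N_b$ be the CP conjugated right-handed neutrinos, and let $D_a,D_b$ be the corresponding columns of the Dirac mass matrix. For a diagonal heavy mass matrix, as in the LS, the light mass matrix is
\begin{equation}
m^\nu=-\frac{D_aD_a^T}{M_a}-\frac{D_bD_b^T}{M_b}.
\end{equation}
Vacuum alignment fixes the directions of $D_a$ and $D_b$. The relative size and phase of the two terms remain free unless further ingredients are added.

Suppose instead that the only heavy mass term is $MN_aN_b$. Then
\begin{equation}
M_R=\begin{pmatrix}0&M\\M&0\end{pmatrix},\qquad
m^\nu=-\frac{D_aD_b^T+D_bD_a^T}{M}.
\end{equation}
Multiplying $D_a$, $D_b$ or $M$ by any non-zero complex number now only rescales $m^\nu$. Choose unit vectors $\hat a\propto D_a$ and $\hat b\propto D_b$, with phases such that $\hat a^\dagger\hat b=\cos\gamma$ and $0<\gamma<\pi/2$. After removing an unphysical overall phase,
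\begin{equation}
m^\nu=m_0\,(\hat a\hat b^T+\hat b\hat a^T),\qquad m_0=\frac{|D_a||D_b|}{|M|}.
\label{mnu}
\end{equation}
{\it For a Dirac pair, the two directions determine $m^\nu$ up to its scale.}

The diagonalisation of Eq.~\ref{mnu} is known \cite{RST,Gavela}, and we repeat it to fix phases. The vectors
\begin{equation}
u_1=\frac{(\hat a\times\hat b)^*}{\sin\gamma},\qquad
u_2=\frac{i(\hat a-\hat b)}{2\sin(\gamma/2)},\qquad
u_3=\frac{\hat a+\hat b}{2\cos(\gamma/2)}
\label{u}
\end{equation}
are orthonormal. The identity
$2(\hat a\hat b^T+\hat b\hat a^T)=(\hat a+\hat b)(\hat a+\hat b)^T-(\hat a-\hat b)(\hat a-\hat b)^T$
gives $m^\nu=\sum_i m_iu_iu_i^T$ with
\begin{equation}
m_1=0,\qquad m_2=m_0(1-\cos\gamma),\qquad m_3=m_0(1+\cos\gamma).
\label{masses}
\end{equation}
Since $m_1=0$, the phase of $u_1$ may be chosen freely.

\section{The mass ratio from vacuum alignment}
\label{ratio}

By Eq.~\ref{masses}, the left-hand side of Eq.~\ref{root2} equals $1/\cos\gamma$. The data therefore ask for $\gamma=45^\circ$.

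This angle follows from the simplest condition that a driving field can impose on a triplet flavon, $\phi\cdot\phi=0$. Here the dot denotes the product without complex conjugation. Let $\hat a$ be real, and let $\hat a'$ be any real unit vector orthogonal to it. Suppose that $\hat b$ is null and lies in their complex span. Then
\begin{equation}
\hat b=b_1\hat a+b_2\hat a',\qquad b_1^2+b_2^2=0,\qquad |b_1|^2+|b_2|^2=1 .
\end{equation}
It follows that $|b_1|=|b_2|=1/\sqrt2$, so $\gamma=45^\circ$ and
\begin{equation}
\frac{m_2}{m_3}=3-2\sqrt2,\qquad
\frac{\Delta m^2_{21}}{\Delta m^2_{31}}=17-12\sqrt2=0.02944 .
\label{r}
\end{equation}
{\it A real and a null alignment in one real plane imply normal ordering and Eq.~\ref{root2}.} The result does not depend on the plane, on the direction of $\hat a$ within it, or on the charged lepton sector.

\section{The one-parameter Littlest Seesaw}
\label{model}

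We write
\begin{equation}
\rho=i\sqrt2,\qquad \rho^2=-2,\qquad \rho^*=-\rho .
\end{equation}
In the neutrino sector we take $D_a\propto\Phi_a$ and $D_b\propto\Phi_b$, where
\begin{equation}
\Phi_a=\begin{pmatrix}1\\1\\0\end{pmatrix},\qquad
\Phi_b=\begin{pmatrix}1\\1\\\rho\end{pmatrix}.
\label{nualign}
\end{equation}
These satisfy the conditions of section~\ref{ratio}.

The charged lepton mass matrix also has aligned columns, $m^E=(h_e\Phi_e,\,h_\mu\Phi_\mu,\,h_\tau\Phi_\tau)$, with
\begin{equation}
\Phi_e=\begin{pmatrix}1\\-1\\-1\end{pmatrix},\qquad
\Phi_\mu=\begin{pmatrix}1\\0\\1\end{pmatrix},\qquad
\Phi_\tau=\begin{pmatrix}k+2\rho\\\rho-1\\k\end{pmatrix}.
\label{lalign}
\end{equation}
The coefficients $|h_e|\ll|h_\mu|\ll|h_\tau|$ are fixed by the three charged lepton masses, as in the LS, and their phases are unphysical. The real number $k$ plays a role like that of $n$ in \cite{LS}. We keep it in the formulas to show which results depend on it. The one-parameter model has $k=1$, which is the value enforced in section~\ref{vac}.

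The three columns are linearly independent, since
\begin{equation}
\Phi_\mu\times\Phi_\tau=(1-\rho,\,2\rho,\,\rho-1)^T,\qquad
\Phi_e\cdot(\Phi_\mu\times\Phi_\tau)=2-4\rho .
\label{cross}
\end{equation}
They are not orthogonal, so the charged leptons contribute to the mixing in the manner of sequential dominance \cite{AK}. Let $f_\tau,f_\mu,f_e$ be the result of orthonormalising $\Phi_\tau,\Phi_\mu,\Phi_e$ in that order. Then
\begin{equation}
f_\tau\propto\Phi_\tau,\qquad f_e\propto(\Phi_\mu\times\Phi_\tau)^* .
\label{f}
\end{equation}
In this basis $m^Em^{E\dagger}=\sum_\alpha|h_\alpha|^2\Phi_\alpha\Phi_\alpha^\dagger$ has a $\mu\tau$ entry of order $m_\mu^2$, and $e\mu$ and $e\tau$ entries of order $m_e^2$. The $f_\alpha$ are therefore its eigenvectors, up to a $\mu\tau$ rotation of order $m_\mu^2/m_\tau^2$ and a rotation of $f_e$ of order $m_e^2/m_\mu^2$. By the hierarchical limit we mean the neglect of these rotations. We restore them in section~\ref{corr}.

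\section{A numerical benchmark: $k=1$}
\label{bench}

Table~\ref{tab} shows the model for $m_0=29.35$~meV. Its entries are evaluations of the formulas derived in this paper. All six parameters lie in their $1\sigma$ ranges, with $\delta$ close to the upper edge. The squared pulls add up to $1.9$. This sum ignores correlations and non-Gaussian errors, and we use it only for comparison.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & This model & Global fit \cite{fit} & Pull & LS benchmark \cite{LS}\\
\hline
Continuous inputs & 1 & & & 2\\
\hline
$\Delta m^2_{21}$ ($10^{-5}$ eV$^2$) & 7.39 & $7.42\pm0.07$ & $-0.43$ & 7.38\\
$\Delta m^2_{31}$ ($10^{-3}$ eV$^2$) & 2.510 & $2.506^{+0.016}_{-0.014}$ & $+0.27$ & 2.48\\
$\sin^2\theta_{12}$ & 0.3063 & $0.3033^{+0.0057}_{-0.0056}$ & $+0.53$ & 0.318\\
$\sin^2\theta_{13}$ & 0.02182 & $0.02212^{+0.00054}_{-0.00055}$ & $-0.55$ & 0.0227\\
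$\sin^2\theta_{23}$ & 0.5526 & $0.546^{+0.017}_{-0.024}$ & $+0.39$ & 0.514\\
$\delta$ ($^\circ$) & 215.1 & $194^{+22}_{-20}$ & $+0.96$ & 273\\
\hline
\end{tabular}
\caption{The model with $k=1$, including the $m_\mu^2/m_\tau^2$ correction of section~\ref{corr}, compared with the fit for normal ordering. It also gives $\sum m_i=58.7$~meV, $m_{ee}=2.57$~meV and a Majorana phase $\beta=187^\circ$. The last column is the published LS point, which has not been refitted.}
\label{tab}
\end{table}

Refitting the LS cannot close the gap. Over the whole $3\sigma$ range $\sin^2\theta_{13}\le0.02376$, Eq.~\ref{TM1} gives $\sin^2\theta_{12}\ge0.3171$. The $2\sigma$ range of \cite{fit} ends at $0.3149$. In any model with exact TM1 mixing, the solar angle alone thus contributes at least $5.8$ to the sum of squared pulls.

The octant of $\theta_{23}$ is not settled. The earlier NuFIT~6.1 analysis \cite{nufit} has its best fit at $\sin^2\theta_{23}=0.470$ and $\delta=212^\circ$, with a $3\sigma$ range $0.435$--$0.584$ that contains our value. A firm determination of the first octant would exclude $k=1$. The results for the masses, $\theta_{12}$ and $\theta_{13}$ would survive, since they hold for all $k$. For example, $k=3/4$ gives $\sin^2\theta_{23}=0.477$ and $\delta=216.5^\circ$ in the hierarchical limit, although we have not constructed a vacuum for that value.

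\section{Exact results for the mixing angles}
\label{angles}

The results of this section and the next are exact in the hierarchical limit. For Eq.~\ref{nualign} we have $\hat a=(1,1,0)^T/\sqrt2$ and $\hat b=(\hat a+p)/\sqrt2$, where $p=(0,0,i)^T$. With $C=\cos(\pi/8)$ and $S=\sin(\pi/8)$, Eq.~\ref{u} becomes
\begin{equation}
u_1=\frac{1}{\sqrt2}(1,-1,0)^T,\qquad u_2=i(S\hat a-Cp),\qquad u_3=C\hat a+Sp .
\end{equation}
It is convenient to describe a vector $v$ by the orthogonal coordinates
\begin{equation}
(x,y,z)=\sqrt2\,(\hat a^\dagger v,\ p^\dagger v,\ u_1^\dagger v)=(v_1+v_2,\ -\rho v_3,\ v_1-v_2).
\label{xyz}
\end{equation}
The PMNS matrix is $U_{\alpha i}=u_i^\dagger f_\alpha$ (Appendix~\ref{conv}). If $f_\alpha\propto v$, its row $\alpha$ is, up to a phase,
\begin{equation}
(U_{\alpha1},U_{\alpha2},U_{\alpha3})=\frac{\big(z,\ -i(Sx-Cy),\ Cx+Sy\big)}{\sqrt d},\qquad d=|x|^2+|y|^2+|z|^2 .
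\end{equation}
Using $C^2-S^2=2SC=1/\sqrt2$, we obtain $|U_{\alpha1}|^2=|z|^2/d$ and
\begin{align}
|U_{\alpha2}|^2,\ |U_{\alpha3}|^2&=\frac{2(|x|^2+|y|^2)\mp\sqrt2\,\big(|x|^2-|y|^2+2\,{\rm Re}\,x^*y\big)}{4d},\label{mod}\\
U_{\alpha2}U_{\alpha3}^*&=-i\,\frac{\sqrt2\,\big(|x|^2-|y|^2-2\,{\rm Re}\,x^*y\big)-4i\,{\rm Im}\,x^*y}{4d}.\label{prod}
\end{align}

\subsection{The solar and reactor angles}

By Eqs.~\ref{cross} and \ref{f}, $f_e\propto(1+\rho,-2\rho,-1-\rho)^T$ for every $k$. Its coordinates are
\begin{equation}
(x,y,z)=(1-\rho,\ \rho-2,\ 1+3\rho),
\label{exyz}
\end{equation}
so that $(|x|^2,|y|^2,|z|^2)=(3,6,19)$, $d=28$ and $x^*y=-4-\rho$. Equation~\ref{mod} gives
\begin{equation}
|U_{e1}|^2=\frac{19}{28},\qquad
|U_{e2}|^2=\frac{18+11\sqrt2}{112},\qquad
|U_{e3}|^2=\frac{18-11\sqrt2}{112}.
\label{erow}
\end{equation}
The TM1 value $|U_{e1}|^2=2/3$ is replaced by $19/28$. The two angles are
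\begin{equation}
\sin^2\theta_{13}=\frac{18-11\sqrt2}{112}=0.021818,\qquad
\sin^2\theta_{12}=\frac{18+11\sqrt2}{94+11\sqrt2}=0.30629 .
\end{equation}

\subsection{The atmospheric angle}

The coordinates of $\Phi_\tau$ are
\begin{equation}
(x,y,z)=(k-1+3\rho,\ -k\rho,\ k+1+\rho).
\label{txyz}
\end{equation}
Here $|x|^2=k^2-2k+19$, $|y|^2=2k^2$, $d=4k^2+22$ and $x^*y=-6k-k(k-1)\rho$. Therefore
\begin{equation}
|U_{\tau1}|^2=\frac{k^2+2k+3}{4k^2+22},\qquad
|U_{\tau3}|^2=\frac{2(3k^2-2k+19)+\sqrt2\,(19-14k-k^2)}{16k^2+88}.
\end{equation}
For $k=1$, unitarity completes the matrix of squared moduli,
\begin{equation}
\renewcommand{\arraystretch}{1.6}
|U_{\alpha i}|^2=
\begin{pmatrix}
\frac{19}{28}&\frac{18+11\sqrt2}{112}&\frac{18-11\sqrt2}{112}\\
\frac{33}{364}&\frac{662-87\sqrt2}{1456}&\frac{662+87\sqrt2}{1456}\\
\frac{3}{13}&\frac{10-\sqrt2}{26}&\frac{10+\sqrt2}{26}
\end{pmatrix},
\label{U2}
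\end{equation}
and $\sin^2\theta_{23}=|U_{\mu3}|^2/(1-|U_{e3}|^2)=0.5512$.

\section{Exact results for CP violation}
\label{CP}

Inserting Eqs.~\ref{exyz} and \ref{txyz} in Eq.~\ref{prod} gives
\begin{equation}
U_{e2}U_{e3}^*=-i\sqrt2\,\frac{5+4i}{112},\qquad
U_{\tau2}U_{\tau3}^*=-i\sqrt2\,\frac{19+10k-k^2+4ik(k-1)}{16k^2+88}.
\label{prods}
\end{equation}
Both phases follow from these two products.

\subsection{The Dirac phase}

The rephasing invariant $Q=U_{\tau2}U_{\tau3}^*U_{e2}^*U_{e3}$ is
\begin{equation}
Q=\frac{\big[19+10k-k^2+4ik(k-1)\big](5-4i)}{448\,(2k^2+11)} .
\end{equation}
In the standard parametrisation it satisfies
\begin{equation}
Q+c_{23}^2\,|U_{e2}U_{e3}|^2=-s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\,e^{-i\delta},
\label{delta}
\end{equation}
where $|U_{e2}U_{e3}|^2=41/6272$. This determines $\delta$, including its quadrant, and shows that the Jarlskog invariant is $J={\rm Im}\,Q$. For $k=1$,
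\begin{equation}
Q=\frac{5-4i}{208},\qquad J=-\frac1{52},\qquad
\delta=\pi+\arctan\frac{1/52}{5/208+41c_{23}^2/6272}=215.5^\circ .
\end{equation}

\subsection{The Majorana phase}

We have $U_{e2}U_{e3}^*=s_{12}c_{13}s_{13}e^{i(\delta+\beta/2)}$. Squaring the first product in Eq.~\ref{prods} therefore gives, for every $k$,
\begin{equation}
e^{i(\beta+2\delta)}=-\frac{9+40i}{41}.
\label{beta}
\end{equation}
For $k=1$ this means $\beta=186.3^\circ$. Equation~\ref{exyz} also gives $|\hat a^\dagger f_e|^2=|x|^2/d=3/28$ and $|\hat b^\dagger f_e|^2=|x+y|^2/(2d)=1/56$. By Eq.~\ref{mnu}, the mass measured in neutrinoless double beta decay is then
\begin{equation}
m_{ee}=2m_0\,|\hat a^\dagger f_e|\,|\hat b^\dagger f_e|=\frac{\sqrt6}{28}\,m_0 .
\end{equation}

\section{Corrections to the benchmark}
\label{corr}

\subsection{Finite charged lepton mass ratios}

The leading correction is set by $\epsilon=m_\mu^2/m_\tau^2=3.54\times10^{-3}$ and brings in no new parameter. We take $k=1$ and use the coordinates of Eq.~\ref{xyz}. Then $\Phi_\tau\propto t=(3,-1,1-\rho)$, with $|t|^2=13$, and $\Phi_\mu$ becomes $(1,-\rho,1)$. The latter decomposes as
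\begin{equation}
13\,(1,-\rho,1)=(4+2\rho)\,t+w,\qquad w=(1-6\rho,\ 4-11\rho,\ 5+2\rho),
\end{equation}
where $t^\dagger w=0$ and $|w|^2=364$. As a check, inserting $w$ in Eq.~\ref{mod} reproduces the muon row of Eq.~\ref{U2}.

With $f_\tau=t/|t|$ and $f_\mu=w/|w|$ we have $\Phi_\mu\propto f_\mu+gf_\tau$, where $g=(2+\rho)/\sqrt7$. To leading order $f_\mu^\dagger m^Em^{E\dagger}f_\tau=m_\mu^2g^*$. First order perturbation theory then replaces $f_\tau$ by $f_\tau+\epsilon g^*f_\mu$, that is
\begin{equation}
t\ \to\ t+\frac{\epsilon}{14}(2-\rho)\,w=t+\frac{\epsilon}{14}\,(-10-13\rho,\ -14-26\rho,\ 14-\rho).
\end{equation}
The electron row is unaffected. Up to terms of order $\epsilon^2$, Eqs.~\ref{mod} and \ref{prod} give
\begin{equation}
|U_{\tau3}|^2=\frac{10+\sqrt2}{26}-\frac{8+19\sqrt2}{91}\,\epsilon,\qquad
Q=\frac{5-4i}{208}\left[1+\Big(-\frac{6}{49}+\frac{13i}{7}\Big)\epsilon\right].
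\end{equation}
Together with Eqs.~\ref{delta} and \ref{beta}, these yield $\sin^2\theta_{23}=0.5526$, $\delta=215.1^\circ$ and $\beta=187^\circ$, as in Table~\ref{tab}.

In the same way, $f_e$ is rotated by an angle $(m_e^2/m_\mu^2)\,|f_\mu^\dagger\Phi_e/f_e^\dagger\Phi_e|=m_e^2/(\sqrt{13}\,m_\mu^2)$. This is below $10^{-5}$ and we neglect it.

\subsection{Renormalisation group running}

The two heavy states are degenerate, so there is no running between separate thresholds. We take the neutrino Yukawa couplings to be small. In the flavour basis, one-loop running in the minimal supersymmetric Standard Model then acts, up to an overall factor, as \cite{RG}
\begin{equation}
m^\nu\to I\,m^\nu I,\qquad I={\rm diag}(1,1,1-\epsilon_\tau),\qquad
\epsilon_\tau\simeq\frac{1}{16\pi^2}\int y_\tau^2\,d\ln\mu .
\end{equation}
For a range of 20 in $\ln\mu$ one has $\epsilon_\tau\approx1.3\times10^{-5}(1+\tan^2\beta_H)$, where $\tan\beta_H$ is the ratio of the Higgs vacuum expectation values (VEVs).

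To first order, each mass changes by $\Delta m_i/m_i=-2\epsilon_\tau|U_{\tau i}|^2$. The first column of $U$ is the zero mode of $m^\nu$, so it is multiplied by $I^{-1}$ and normalised again. With Eq.~\ref{U2} this gives
\begin{equation}
\Delta\ln\frac{m_2}{m_3}=\frac{2\sqrt2}{13}\,\epsilon_\tau,\qquad
\Delta|U_{e1}|^2=-2\epsilon_\tau|U_{e1}U_{\tau1}|^2=-\frac{57}{182}\,\epsilon_\tau .
\end{equation}
Both shifts are smaller than $5\times10^{-4}$ for $\tan\beta_H\le10$. The other elements of $U$ also move by order $\epsilon_\tau$, since no two light masses are close. The shift of $|U_{e1}|^2$ is negative in the LS too, so this running raises its solar angle further above the measured value.

\section{A benchmark model with $S_4\times U(1)^9$}
\label{S4model}

We use the $F$-term alignment method, as in \cite{LS,KL}. The lepton doublets $L$ form a $\bf3$ of $S_4$. So does each of the eight flavons
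\begin{equation}
\phi_a,\quad\phi_b,\quad\phi_e,\quad\phi_\mu,\quad\phi_\tau,\quad\chi,\quad\chi',\quad\psi ,
\end{equation}
of which the last three serve only to align the others. A ninth flavon $\xi$ is a singlet, as are $N_{a,b}$, $e^c$, $\mu^c$, $\tau^c$ and the Higgs doublets $H_{u,d}$. For comparison, the benchmark of \cite{LS} has seven triplet flavons and several singlets.

The lepton superpotential is
\begin{align}
W_{\rm yuk}={}&\frac{H_u}{\Lambda}\Big[(L\cdot\phi_a)N_a+(L\cdot\phi_b)N_b\Big]+\xi N_aN_b\nonumber\\
&+\frac{H_d}{\Lambda}\Big[(L\cdot\phi_\tau)\tau^c+\frac{\xi}{\Lambda}(L\cdot\phi_\mu)\mu^c+\frac{\xi^2}{\Lambda^2}(L\cdot\phi_e)e^c\Big].
\label{Wyuk}
\end{align}
The VEV of $\xi$ generates the heavy mass $M$ and also orders the charged lepton masses. In the notation of Appendix~\ref{S4}, the alignment superpotential is
\begin{align}
W_{\rm flav}={}&B\,(\phi_e\phi_e)_{\bf2}+A\cdot(\chi*\chi)+A'\cdot(\chi'*\chi')+O_1\,\chi\cdot\chi'\nonumber\\
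&+O_2\,\chi'\cdot\phi_a+O_3\,\phi_e\cdot\phi_a+\frac{O_4}{\Lambda}[\chi,\chi',\phi_\mu]+O_5\,\phi_e\cdot\phi_\mu\nonumber\\
&+\frac{O_6}{\Lambda}[\chi',\phi_a,\phi_b]+O_7\,\phi_b\cdot\phi_b\nonumber\\
&+\frac{O_8}{\Lambda}\{\chi,\phi_e,\psi\}+\frac{O_9}{\Lambda}\{\phi_a,\phi_b,\psi\}\nonumber\\
&+\frac{O_{10}}{\Lambda}\{\phi_e,\psi,\phi_\tau\}+\frac{O_{11}}{\Lambda}[\phi_a,\psi,\phi_\tau].
\label{Wflav}
\end{align}
The driving field $B$ is a $\bf2$, and $A,A'$ are each a $\bf3$. The fields $O_4,O_6,O_{11}$ are each a $\bf1'$, and the other $O_j$ are invariant. Every term in Eqs.~\ref{Wyuk} and \ref{Wflav} carries an arbitrary non-zero complex coefficient, which we do not display.

The charges are assigned as follows.
\begin{itemize}
\item Under $U(1)_R$, driving fields have charge 2, leptons have charge 1, and flavons and Higgs fields are neutral.
\item Each of the nine flavons has unit charge under its own factor of $U(1)^9$ and is neutral under the other eight. We write $q(X)$ for the vector of charges of a field $X$.
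\item The Higgs fields have $q=0$, and $q(L)=\frac12\,[\,q(\xi)-q(\phi_a)-q(\phi_b)\,]$.
\item Each driving field has the charge that makes its term invariant. Each singlet lepton has the charge that makes its coupling to $L$ invariant.
\end{itemize}
These rules give $q(N_a)+q(N_b)=-q(\xi)$, so the heavy mass term is allowed.

To see that nothing else is allowed, note that a term with $R=2$ contains either one driving field or two leptons. The flavon charges are linearly independent, so the charge of this factor determines the power of every flavon in the term. A driving field can therefore multiply only the monomial shown in Eq.~\ref{Wflav}, and its $S_4$ contraction is unique by Appendix~\ref{S4}.

For two leptons, gauge invariance permits $LH_uN$, $LH_d\ell^c$, $NN$ and $(LH_u)^2$, times powers of $H_uH_d$. The operators of these types missing from Eq.~\ref{Wyuk} are $N_aN_a$, $N_bN_b$ and $(LH_u)^2$. They would have to be multiplied by
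\begin{equation}
\xi\,\phi_a\,\phi_b^{-1},\qquad \xi\,\phi_b\,\phi_a^{-1},\qquad \phi_a\,\phi_b\,\xi^{-1},
\end{equation}
respectively, and holomorphy forbids the negative powers. {\it Equations~\ref{Wyuk} and \ref{Wflav} are thus complete to all orders in $1/\Lambda$}, apart from factors of $H_uH_d$ which leave the flavour structure unchanged.

The Goldstone bosons of $U(1)^9$ can be avoided by keeping only a $Z_N$ subgroup of each factor, with $N$ large and odd. The new operators are then suppressed by at least $N$ further powers of a flavon VEV over $\Lambda$.

\section{Vacuum alignment in the $S_4\times U(1)^9$ model}
\label{vac}

We set the driving fields and the sleptons to zero, so that the flavon $F$-terms vanish. The $F$-term of each driving field then requires the contraction which it multiplies to be zero. No coupling constant enters these equations. We solve them for non-zero flavons, one line of Eq.~\ref{Wflav} at a time.

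In the first line, $B$ requires the three components of $\phi_e$ to have equal squares. Hence $\phi_e$ lies along one of the four directions $(1,\pm1,\pm1)$. The fields $A,A'$ put $\chi,\chi'$ on coordinate axes, and $O_1$ requires these axes to differ. This leaves $4\times6=24$ configurations. A permutation matrix takes any ordered pair of axes to any other. The diagonal elements of $S_4$ preserve the axes and permute the four directions of $\phi_e$ transitively. The 24 configurations therefore form a single $S_4$ orbit, and we may choose
\begin{equation}
\chi\propto(1,0,0)^T,\qquad\chi'\propto(0,0,1)^T,\qquad\phi_e\propto(1,-1,-1)^T .
\end{equation}

In the second line, $O_2$ removes the third component of $\phi_a$, and $O_4$ removes the second component of $\phi_\mu$. Orthogonality to $\phi_e$ then gives
\begin{equation}
\phi_a\propto(1,1,0)^T,\qquad\phi_\mu\propto(1,0,1)^T .
\end{equation}

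The third line implements the mechanism of section~\ref{ratio}. The field $O_6$ puts $\phi_b$ in the plane of $\chi'$ and $\phi_a$, so its first two components are equal. The field $O_7$ makes it null. Hence
\begin{equation}
\phi_b\propto(1,1,\rho)^T,\qquad\rho^2=-2 .
\end{equation}
Both roots $\rho=\pm i\sqrt2$ occur, and the remaining steps hold for either.

For the fourth line we need $\chi*\phi_e\propto(0,1,1)^T$ and $\phi_a*\phi_b\propto(\rho,\rho,2)^T$. The conditions and their solution are
\begin{equation}
\psi_2+\psi_3=0,\quad\rho(\psi_1+\psi_2)+2\psi_3=0
\qquad\Longrightarrow\qquad\psi\propto(1+\rho,-1,1)^T .
\end{equation}

For the last line we need $\phi_e*\psi\propto(0,\rho,2+\rho)^T$ and $\phi_a\times\psi\propto(1,-1,-2-\rho)^T$. The conditions are
\begin{equation}
\rho\,\phi_{\tau2}+(2+\rho)\phi_{\tau3}=0,\qquad
\phi_{\tau1}-\phi_{\tau2}-(2+\rho)\phi_{\tau3}=0 .
\end{equation}
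Since $-2/\rho=\rho$, their solution is
\begin{equation}
\phi_\tau\propto(1+2\rho,\ \rho-1,\ 1)^T ,
\end{equation}
which is Eq.~\ref{lalign} with $k=1$.

{\it Up to $S_4$ transformations, the only alignments with all flavons non-zero are Eqs.~\ref{nualign} and \ref{lalign} with $k=1$, and their complex conjugates.} The two solutions have the same masses and angles. They give $\delta=215^\circ$ and $\delta=145^\circ$, and the data favour the first.

The sizes of the VEVs are flat directions of the superpotential, as are the overall triplet scales in \cite{LS}. We assume that they are fixed at non-zero values, for example by soft masses which run negative. Such a potential depends only on the lengths of the triplets and does not disturb their directions. At low energy the sizes affect only $m_0$ and the charged lepton masses. We also assume canonical kinetic terms. Corrections to them are of order $|\langle\phi\rangle|^2/\Lambda^2$, or about $10^{-3}$ for $|\langle\phi\rangle|/\Lambda\approx0.03$, which suits the tau mass at small $\tan\beta_H$.

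\section{Conclusion}
\label{concl}

In the Littlest Seesaw, the two right-handed neutrinos contribute separate terms to the light mass matrix, and the relative size of these terms must be fitted. For a Dirac pair this freedom is absent, and vacuum alignment can determine everything except the mass scale. We have given an $S_4$ model in which it does so.

The model has normal ordering, with $m_1=0$ and $m_2/m_3=3-2\sqrt2$. It gives
\[
\theta_{12}=33.6^\circ,\qquad\theta_{13}=8.49^\circ,\qquad\theta_{23}=48.0^\circ,\qquad\delta=215^\circ,\qquad m_{ee}=2.57\ {\rm meV}.
\]
It has one input fewer than the benchmark of \cite{LS} and two fewer than the fixed point models of \cite{Shang,Hao}. It also removes the tension between TM1 mixing and the measured solar angle.

There are two costs. The mass ratio has a simple geometric origin, but the tau alignment rests on a chain of conditions which we selected for its outcome. In addition, the heavy neutrinos are degenerate, so the link between hierarchical leptogenesis and $\delta$ found in the LS does not carry over. We have not addressed the baryon asymmetry.

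Since $m_0$ is already fixed, the model cannot be adjusted to follow the data. JUNO expects to measure $\sin^2\theta_{12}$ and both splittings to about $0.5\%$ or better \cite{JUNOprec}. This will separate $0.306$ from $0.318$ and sharpen the test of Eq.~\ref{r}. DUNE and Hyper-Kamiokande would exclude the model by establishing either the first octant or nearly maximal CP violation.

\appendix

\section{Mixing conventions}
\label{conv}

All fermion fields are left-handed, and the mass terms are $E^Tm^EE^c+\frac12\nu^Tm^\nu\nu$. These matrices are the complex conjugates of those in the left-right convention of \cite{LS}. Let $f_\alpha$ be the orthonormal eigenvectors of $m^Em^{E\dagger}$. Let $m^\nu=\sum_im_iu_iu_i^T$, with orthonormal $u_i$ and $m_i\ge0$. The mass eigenstates are $E_\alpha=f_\alpha^TE$ and $\nu_i=u_i^T\nu$. The weak partner of $E_\alpha$ is
\begin{equation}
\nu_\alpha=f_\alpha^T\nu=\sum_iU_{\alpha i}\nu_i,\qquad U_{\alpha i}=u_i^\dagger f_\alpha .
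\end{equation}
Up to the phases of the rows and of the massless state,
\begin{equation}
U=\begin{pmatrix}
c_{12}c_{13}&s_{12}c_{13}&s_{13}e^{-i\delta}\\
-s_{12}c_{23}-c_{12}s_{13}s_{23}e^{i\delta}&c_{12}c_{23}-s_{12}s_{13}s_{23}e^{i\delta}&c_{13}s_{23}\\
s_{12}s_{23}-c_{12}s_{13}c_{23}e^{i\delta}&-c_{12}s_{23}-s_{12}s_{13}c_{23}e^{i\delta}&c_{13}c_{23}
\end{pmatrix}{\rm diag}(1,e^{i\beta/2},1),
\end{equation}
where $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$.

\section{$S_4$ contractions}
\label{S4}

We use the basis of \cite{LS,Ishimori}. The $\bf3$ consists of the six permutation matrices multiplied by the four diagonal sign matrices of unit determinant. In ${\bf3}\times{\bf3}={\bf1}+{\bf2}+{\bf3}+{\bf3'}$ each representation occurs once:
\begin{align}
{\bf1}:&\quad u\cdot v=u_1v_1+u_2v_2+u_3v_3,\nonumber\\
{\bf2}:&\quad (uv)_{\bf2}=\Big(\tfrac{1}{\sqrt2}(u_2v_2-u_3v_3),\ \tfrac{1}{\sqrt6}(u_2v_2+u_3v_3-2u_1v_1)\Big),\nonumber\\
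{\bf3}:&\quad u*v=(u_2v_3+u_3v_2,\ u_3v_1+u_1v_3,\ u_1v_2+u_2v_1),\nonumber\\
{\bf3'}:&\quad u\times v=(u_2v_3-u_3v_2,\ u_3v_1-u_1v_3,\ u_1v_2-u_2v_1).
\end{align}
It follows that ${\bf3}\times{\bf3}\times{\bf3}$ contains exactly one $\bf1$ and one $\bf1'$. They are
\begin{equation}
\{u,v,w\}=(u*v)\cdot w\ \sim\ {\bf1},\qquad[u,v,w]=(u\times v)\cdot w\ \sim\ {\bf1'} .
\end{equation}

\begin{thebibliography}{99}

\bibitem{JUNO} JUNO Collaboration, ``Measurement of neutrino oscillation parameters at JUNO and indication of the neutrino mass ordering'', arXiv:2609.37895.

\bibitem{fit} M.~Beccaria, D.~V.~Forero, P.~Mart\'inez-Mirav\'e, C.~A.~Ternes, M.~T\'ortola and J.~W.~F.~Valle, ``Global fit analysis of neutrino oscillations in the JUNO era'', arXiv:2612.18488, Table~I.

\bibitem{seesaw} P.~Minkowski, Phys.\ Lett.\ B {\bf67} (1977) 421; R.~N.~Mohapatra and G.~Senjanovi\'c, Phys.\ Rev.\ Lett.\ {\bf44} (1980) 912.

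\bibitem{LS} S.~F.~King, ``Littlest Seesaw'', arXiv:1512.07531.

\bibitem{King} S.~F.~King, arXiv:hep-ph/9912492; arXiv:1304.6264.

\bibitem{KL} S.~F.~King and C.~Luhn, arXiv:1607.05276.

\bibitem{sumrules} P.~Ballett, S.~F.~King, S.~Pascoli, N.~W.~Prouse and T.~Wang, arXiv:1612.01999; F.~Costa and S.~F.~King, arXiv:2307.13895.

\bibitem{KZZ} S.~F.~King, J.~Zhang and S.~Zhou, arXiv:1609.09402.

\bibitem{tridirect} G.-J.~Ding, S.~F.~King and C.-C.~Li, arXiv:1811.12340.

\bibitem{modular} G.-J.~Ding, S.~F.~King, X.-G.~Liu and J.-N.~Lu, arXiv:1910.03460; I.~de~Medeiros Varzielas, S.~F.~King and M.~Levy, arXiv:2211.00654.

\bibitem{Shang} E.-H.~Shang, J.-N.~Lu, G.-J.~Ding and S.~F.~King, ``New modular fixed point models and their phenomenological implications for JUNO, T2HK and DUNE'', arXiv:2601.09598.

\bibitem{Hao} H.-Z.~Hao, L.-N.~Yan, X.-G.~Liu and C.-C.~Li, ``Lepton mixing from the $\Delta(96)$ Modular Littlest Seesaw'', arXiv:2607.07865.

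\bibitem{mutau} S.~F.~King and C.~C.~Nishi, arXiv:1807.00023; S.~F.~King and Y.-L.~Zhou, arXiv:1901.06877.

\bibitem{KHS} R.~Krishnan, P.~F.~Harrison and W.~G.~Scott, arXiv:1801.10197.

\bibitem{Barger} V.~Barger, arXiv:2609.09262.

\bibitem{RST} M.~Raidal, A.~Strumia and K.~Turzy\'nski, arXiv:hep-ph/0408015.

\bibitem{Gavela} M.~B.~Gavela, T.~Hambye, D.~Hern\'andez and P.~Hern\'andez, ``Minimal flavour seesaw models'', arXiv:0906.1461.

\bibitem{Alikhanov} I.~Alikhanov, ``Another relation among the neutrino mass-squared differences?'', arXiv:2601.18781; arXiv:2610.06738.

\bibitem{AK} S.~Antusch and S.~F.~King, arXiv:hep-ph/0403053.

\bibitem{nufit} I.~Esteban, M.~C.~Gonzalez-Garcia, M.~Maltoni, I.~Martinez-Soler, J.~P.~Pinheiro and T.~Schwetz, arXiv:2601.09791; NuFIT~6.1 (2025), www.nu-fit.org.

\bibitem{RG} J.~Ellis and S.~Lola, arXiv:hep-ph/9904279; P.~H.~Chankowski and S.~Pokorski, arXiv:hep-ph/0110249.

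\bibitem{JUNOprec} JUNO Collaboration, arXiv:2204.13249.

\bibitem{Ishimori} H.~Ishimori {\it et al.}, arXiv:1003.3552.

\end{thebibliography}
\end{document}
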